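# The local–global principle for invariant chains beyond consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahle, Le and Römer proved that an invariant chain stabilizes and is eventually finitely generated exactly when its limit is finitely generated up to symmetry. They assume a consistency condition that forbids cancellation. For the symmetric group we replace it by a condition that allows bounded cancellation, and we obtain a sharp stabilization bound. We then determine all invariant spaces of tensors in which the principle holds for arbitrary cones or monoids. The same criterion decides where the equivariant Gordan lemma holds. In particular, both hold over the index set $\mathbb N^d\times[c]$ if and only if $d=1$.

## 1. Introduction

### Setting

Let $\mathbb N=\{1,2,\dots\}$ and $\mathrm{Sym}=\bigcup_n\mathrm{Sym}(n)$. Let $S$ be a Sym-set in which every $x$ has a finite *support* $\operatorname{supp}x\subset\mathbb N$. This means that $\operatorname{supp}\sigma x=\sigma(\operatorname{supp}x)$, and that $\sigma x=x$ whenever $\sigma$ fixes $\operatorname{supp}x$ pointwise. For $X\subseteq S$ put
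$$X[n]=\{x\in X:\operatorname{supp}x\subseteq[n]\}.$$

Let $\langle\cdot\rangle$ be a closure operation on $S$ that commutes with Sym and is finitary: $\langle X\rangle$ is the union of the closures of the finite subsets of $X$. The local closure on $S[n]$ is $\langle X\rangle_n=\langle X\rangle[n]$.

A *chain* is an increasing sequence of $\mathrm{Sym}(n)$-invariant sets $A_n=\langle A_n\rangle_n\subseteq S[n]$. Its *limit* is $A=\bigcup A_n$. It *stabilizes* if there is $m$ with $A_n=\langle\mathrm{Sym}(n)A_m\rangle_n$ for all $n\ge m$. The *local–global principle* is the equivalence of two statements:

* **(L)** The chain stabilizes, and $A_n$ is finitely generated for large $n$.
* **(G)** $A=\langle O\rangle$ for an *orbit-finite* set $O$, that is, a finite union of orbits.

Our main examples are tensors. Let $I=\mathbb N^{d_1}\sqcup\dots\sqcup\mathbb N^{d_s}$ with $d_i\ge0$, and let $E=\mathbb R^{(I)}$ with the diagonal action of Sym. In the *cone case* the closure is the conical hull in $E$. In the *monoid case* it is the generated submonoid of $\mathbb Z^{(I)}$.

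The support of $v\in E$ is the set of numbers occurring in coordinates where $v$ is nonzero. The *order* of a coordinate is the number of distinct numbers in it. If $c$ of the $d_i$ are positive, the entries of $v$ at the coordinates $(j,\dots,j)$ form its $j$-th *column*, a vector in $\mathbb R^c$.

### Previous results

The main theorem of Kahle, Le and Römer [KLR, §2] proves the principle under the *consistency* hypothesis $\langle X\rangle[n]=\langle X[n]\rangle_n$ for all $X$ and $n$. For cones and monoids this hypothesis holds in the nonnegative orthant and fails in the whole space. The principle was later proved

* for subgroups of $\mathbb Z^{(\mathbb N^d\times[c])}$ by Le and Römer [LR2, Theorem 3.6];
* for all cones in $\mathbb R^{(\mathbb N)}$ by Le [Le, Theorem 4.1];
* for all monoids in $\mathbb Z^{(\mathbb N)}$ by Le, Römer and Vien [LRV1] (see the account in [LRV2]).

The *equivariant Gordan lemma* says that $\operatorname{cone}(O)\cap\mathbb Z^{(\mathbb N)}$ is generated by finitely many orbits when $O\subseteq\mathbb Z^{(\mathbb N)}$ is orbit-finite. It was proved for nonnegative $O$ in [LR1] and in general in [Le].

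Thus the results for arbitrary signed cones and monoids concern $d=c=1$.

### New results

**Definition.** A set $O\subseteq S$ has *$k$-elimination* if the following holds. Let $X\subseteq O$ be finite, $v\in\langle X\rangle$ and $j\notin\operatorname{supp}v$. Then $v$ lies in the closure of a set of elements $u$, each of one of two kinds:

1. $u\in X$ and $j\notin\operatorname{supp}u$.
2. $u\in\langle B\rangle$ for some $B\subseteq X$ with $|B|\le k$, where $j$ lies in the support of every $b\in B$ and $\operatorname{supp}u\subseteq\bigcup_{b\in B}\operatorname{supp}b\setminus\{j\}$.

Under consistency the first kind always suffices, as one sees by permuting $j$ to be the largest number involved.

**Theorem 1.** Let $O$ be orbit-finite, with supports of size at most $r$, where $r\geq 1$. If $O$ has $k$-elimination, then
$$\langle O\rangle[n]=\langle O[n]\rangle_n\qquad\text{for all }n>k(r-1).$$
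Every chain with limit $A=\langle O\rangle$ then satisfies (L), and $A_n=A[n]$ for large $n$.

**Theorem 2.** Let $O\subseteq E$ be orbit-finite, and suppose that its members are nonnegative at all coordinates of order at least 2. Then $O$ has $(c+1)$-elimination in the cone case, and $k$-elimination for some $k$ in the monoid case. The resulting range $n>(c+1)(r-1)$ for cones is best possible for all $c\ge1$ and $r\ge2$.

The next theorem needs no sign condition.

**Theorem 3.** Let $O\subseteq E$ be orbit-finite, with supports of size at most $r$.

* (a) In the cone case, $\langle O\rangle[n]\subseteq\langle O[n+r]\rangle$ for all $n$. Hence an arbitrary chain of cones satisfies (G) if and only if there are $m,s$ and a finite $G\subseteq A_m$ with $A_n\subseteq\langle\mathrm{Sym}(n+s)G\rangle$ for all $n\ge m$.
* (b) In both cases, every truncation $\langle O\rangle[n]$ is finitely generated.
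* (c) For monoids, (a) fails exponentially. There is an $O$, with all $d_i\le4$, such that $\langle O\rangle[2m+2]\not\subseteq\langle O[2^m-1]\rangle$ for every $m\ge1$.

Our main result is the following classification.

**Theorem 4.** Let $V$ be an invariant subspace of $E$ (cone case) or an invariant subgroup of $\mathbb Z^{(I)}$ (monoid case). The following are equivalent.

1. The local–global principle holds for all chains in $V$.
2. Either (α) all coordinates of order at least 2 vanish on $V$, or (β) the entries of every $v\in V$ sum to zero on each orbit of coordinates.

In the monoid case they are also equivalent to:

3. For every orbit-finite $O\subseteq V$, the monoid $\operatorname{cone}(O)\cap V$ is generated by finitely many orbits.

If (2) fails, there are counterexamples generated by a single orbit.

Finally, let Inc be the monoid of strictly increasing maps $\mathbb N\to\mathbb N$. Stabilization is now defined using increasing maps $[m]\to[n]$. For nonnegative cones and monoids, [KLR] proves the Inc-principle for the chain of truncations. Here nonnegativity cannot be dropped even when $d=c=1$, although stabilization survives for cones.

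**Theorem 5.**

* (a) Suppose all $d_i\le1$. If a cone $C$ is generated by the Inc-orbits of $p$ elements of $E[r]$, then $(C[n])_n$ stabilizes from $m=pr(r+1)/2$ on.
* (b) Let $C$ and $M$ be the cone and the monoid generated by the Inc-orbits of $(0,2)$ and $(1,2,-2)$. For $n\ge2$, neither $C[n]$ nor $M[n]$ is finitely generated. Moreover, $(M[n])_n$ does not stabilize.

**Methods.** Section 4 uses the matching monoid of Draisma, Eggermont, Krone and Leykin [DEKL], and reproves the form of their well-quasi-order result that we need. Averaging over unused indices, and reading generators as rules that consume and produce tokens, are familiar from work on linear equations with data [GHL, HL, HR].

## 2. Bounded elimination

If $G\subseteq S[m]$ is finite and $O=\mathrm{Sym}\cdot G$, then $O[n]=\mathrm{Sym}(n)G$ for $n\ge m$. In particular, every $O[n]$ is finite.

**Lemma 6.** (L) always implies (G). If $A=\langle O\rangle$ with $O$ orbit-finite, the following are equivalent:

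* (i) $A[n]=\langle O[n]\rangle_n$ for large $n$.
* (ii) Every chain with limit $A$ satisfies (L) and has $A_n=A[n]$ for large $n$.
* (iii) The chain $(A[n])_n$ satisfies (L).

*Proof.* Assume (L). Choose a large $m$ and a finite generating set $G'$ of $A_m$. Then $A_n=\langle\mathrm{Sym}(n)G'\rangle_n$ for $n\ge m$. Since the closure is finitary, the limit is $\langle\mathrm{Sym}\cdot G'\rangle$. This proves (G).

Apply this to the chain in (iii). For large $n$ we have $G'\subseteq\langle O[n]\rangle$, and the latter set is $\mathrm{Sym}(n)$-invariant. Hence (iii) implies (i).

Any chain with limit $A$ eventually contains representatives of all orbits in $O$. Thus $\langle O[n]\rangle_n\subseteq A_n\subseteq A[n]$ for large $n$, and (i) implies (ii). Clearly (ii) implies (iii). ∎

**Proof of Theorem 1.** Let $v\in\langle O\rangle[n]$ with $n>k(r-1)$. Then $v\in\langle O[N]\rangle$ for some $N\ge n$. We show that if $N>n$, then $v\in\langle O[N-1]\rangle$.

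Apply $k$-elimination with $X=O[N]$ and $j=N$. Elements of the first kind lie in $O[N-1]$. Let $u\in\langle B\rangle$ be of the second kind. The supports of the members of $B$ contain at most $k(r-1)<N-1$ numbers other than $N$, so they all miss some $i\in[N-1]$. The transposition $\tau=(i\ N)$ fixes $u$, and $\tau B\subseteq O[N-1]$. Therefore $u=\tau u\in\langle O[N-1]\rangle$.

Descending on $N$ gives the formula, and Lemma 6 gives the rest. ∎

**Proof of Theorem 2.** Let $v=\sum\lambda_xx$ with $x\in O$ and $\lambda_x>0$, and let $j\notin\operatorname{supp}v$. By nonnegativity, every $x$ in the sum vanishes at all coordinates of order at least 2 that contain $j$. The $j$-th columns $x_j$ of those $x$ with $j\in\operatorname{supp}x$ satisfy $\sum\lambda_xx_j=0$.

The cone of nonnegative relations among finitely many vectors in $\mathbb R^c$ is generated by its extreme rays, and these have at most $c+1$ nonzero coefficients. Decompose our relation accordingly. Each piece $(\mu_x)$ gives an element $u=\sum\mu_xx$ of the second kind.

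In the monoid case, decompose the relation into minimal zero-sum multisets of columns. Only finitely many vectors occur as columns of members of $O$. By Dickson's lemma they form only finitely many minimal zero-sum multisets. Let $k$ be the largest size of one.

For sharpness, work in $\mathbb R\oplus(\mathbb R^c)^{(\mathbb N)}$. Choose $u_0,\dots,u_c\in\mathbb R^c$ with sum zero, $u_a\cdot u_a=c$, and $u_a\cdot u_b=-1$ for $a\ne b$. For $|T|=r$, let $g(a,T)$ have first coordinate 1, column $u_a$ at each $i\in T$, and zero columns elsewhere. Let $O$ consist of all $g(a,T)$.

Put $n=(c+1)(r-1)$ and partition $[n]$ into sets $T_0,\dots,T_c$ of size $r-1$. Then $v=\sum_ag(a,T_a\cup\{n+1\})$ is a nonzero element of $\langle O\rangle[n]$. The linear form
$$(t;x_1,\dots,x_n)\mapsto c(r-1)t-\sum_a\sum_{i\in T_a}u_a\cdot x_i$$
vanishes at $v$ and is at least 1 on $O[n]$. So $v\notin\langle O[n]\rangle$. ∎

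## 3. Proof of Theorem 3

**(a)** Let $K\subset\mathrm{Sym}$ be the pointwise stabilizer of $[n]$, and let $K'\subset K$ be the symmetric group on $\{n+1,\dots,n+r\}$. Let $v=\sum\lambda_xx\in E[n]$ with $x\in O$ and $\lambda_x\ge0$.

For each $x$ choose $x'\in Kx$ with support in $[n+r]$, and let $\bar x$ be the $K'$-average of $x'$. Put $v'=\sum\lambda_x\bar x\in\langle O[n+r]\rangle$.

The vector $v'-v\in E[n+r]$ is $K'$-invariant, and its entries sum to zero on each $K$-orbit of coordinates. Two coordinates of $E[n+r]$ in the same $K$-orbit are in the same $K'$-orbit. Hence $v'=v$.

For the criterion, if (G) holds take for $G$ a set of orbit representatives, and take $s=r$. Conversely, the stated inclusions give $A=\langle\mathrm{Sym}\cdot G\rangle$.

**(b)** Put $C=\operatorname{cone}(O)$. By (a), $C[n]=\operatorname{cone}(O[n+r])\cap E[n]$ is polyhedral.

In the monoid case this cone is rational, and every rational point of $C$ has a positive multiple in $M=\langle O\rangle$. So $C[n]=\operatorname{cone}(m_1,\dots,m_l)$ with $m_i\in M[n]$. Every element of $M[n]$ has the form $y+\sum a_im_i$, where $a\in\mathbb Z_{\ge0}^l$ and $y$ is one of the finitely many integer points of $\sum[0,1]m_i$.

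For each $y$, the set of $a$ with $y+\sum a_im_i\in M$ has finitely many minimal elements, by Dickson's lemma. The corresponding vectors, together with the $m_i$, generate $M[n]$.

**(c)** Use seven families of basis vectors: *records* $R_0,R_1,R_2,R_3$ and *tokens* $Y,P,T$, with the arities shown below. Let $O$ consist of the negatives of all token basis vectors and of the following vectors. Within each vector, the variables $a,a',b,b',x,x',y,y'$ take distinct values.
$$\begin{aligned}
(0)\quad&R_0(a)+Y(a;x),\\
(1)\quad&R_1(a,a',b)-Y(a;x)+Y(a';x)+Y(a';x')\\
&\qquad+P(a';x,x')+P(a';x',x)+T(a,b;x,x'),\\
(2)\quad&R_2(b,b')-T(a,b;x,x')+2T(a,b';x,x'),\\
(3)\quad&R_3(a,a')-P(a;x,y)-T(a,b;x,x')-T(a,b;y,y')\\
&\qquad+\textstyle\sum_{\xi\in\{x,x'\},\,\eta\in\{y,y'\}}P(a';\xi,\eta).
\end{aligned}$$
We say that (0)–(3) *produce* their positive tokens and *consume* their negative ones. Write $[2m+2]=\{a_0,\dots,a_m,b_0,\dots,b_m\}$ and put
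$$v=R_0(a_0)+\sum_{i=0}^{m-1}2^i\Big(R_1(a_i,a_{i+1},b_0)+(2^m-1)R_2(b_i,b_{i+1})+(2^i-1)R_3(a_i,a_{i+1})\Big).$$

*The vector $v$ lies in $\langle O\rangle$.* Choose sets $X_0\subset\dots\subset X_m$ disjoint from $[2m+2]$ with $|X_i|=2^i$, and bijections $x\mapsto x'$ from $X_i$ to $X_{i+1}\setminus X_i$. Use (0) once, with $a=a_0$ and $x\in X_0$. For each $i<m$, do the following with $(a,a')=(a_i,a_{i+1})$.

* Use (1), with $b=b_0$, once for each $x\in X_i$.
* For each $x\in X_i$ and each $j<m$, use (2) exactly $2^j$ times with $(b,b')=(b_j,b_{j+1})$. This leaves $2^m$ copies of $T(a_i,b_m;x,x')$.
* Use (3), with $b=b_m$, once for each ordered pair of distinct elements of $X_i$. This consumes $2(2^i-1)\le2^m$ of those copies.

The records sum to $v$. The remaining token entries are nonnegative, so they can be cancelled.

*Every representation of $v$ uses at least $2^m$ numbers.* The records determine how many generators occur with each record, and no token is consumed more often than it is produced. We show by induction on $i\le m$ that there is a set $X_i$ of size $2^i$ with the following property. The produced tokens $Y(a_i;\cdot)$ and $P(a_i;\cdot,\cdot)$ are exactly $Y(a_i;x)$ for $x\in X_i$ and $P(a_i;x,y)$ for distinct $x,y\in X_i$, each produced once.

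This is clear for $i=0$. Assume it for some $i<m$. The $2^i$ generators (1) with $a=a_i$ must consume each $Y(a_i;x)$ once. They therefore define a map $x\mapsto x'\ne x$ on $X_i$.

The generators (2) that occur only pass from some $b_j$ to $b_{j+1}$. By induction on $j$, every produced token $T(a_i,b;x,z)$ has $x\in X_i$ and $z=x'$.

The $2^i(2^i-1)$ generators (3) with $a=a_i$ must consume each $P(a_i;x,y)$ once. Hence $x,x',y,y'$ are distinct whenever $x\neq y$. The set $X_{i+1}=X_i\cup\{x':x\in X_i\}$ has the required property. ∎

## 4. Gordan's lemma for matrices

**Proposition 7.** Let $V\subseteq\mathbb Z^b\oplus(\mathbb Z^c)^{(\mathbb N)}$ be an invariant subgroup. Let $O\subseteq V$ be orbit-finite and put $C=\operatorname{cone}(O)$. Then the monoid $C\cap V$ is generated by finitely many orbits.

*Proof.* Choose orbit representatives $g_1,\dots,g_p$ supported in $[r]$, with $r\ge1$. Let $g_{t0}\in\mathbb Z^b$ be the first component of $g_t$, and let $g_{t1},\dots,g_{tr}$ be its columns.

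Let $\mathcal B$ be the cone of finitely supported real arrays $X=(\lambda_t,x_{taj})$, with $t\in[p]$, $a\in[r]$ and $j\in\mathbb N$, such that
$$x_{taj}\ge0,\qquad\sum_jx_{taj}=\lambda_t,\qquad\sum_ax_{taj}\le\lambda_t.$$
Write $x_j=(x_{taj})_{t,a}\in\mathbb R^{pr}$, and let $W$ be the $c\times pr$ matrix with columns $g_{ta}$. Let $F(X)$ be the vector with first component $\sum\lambda_tg_{t0}$ and $j$-th column $Wx_j$. The map $F$ is linear and equivariant.

A nonnegative $r\times N$ matrix with row sums 1 and column sums at most 1 is a convex combination of matrices of injections $[r]\to[N]$. To see this, pad it to a doubly stochastic matrix and apply Birkhoff's theorem. Hence $F(\mathcal B)=C$.

*Step 1. There is an integer $D\ge1$ such that, for every integral $v\in C$, we have $Dv=F(X)$ for some integral $X\in\mathcal B$.*

For large $N$ the polyhedron
$$Q=\{X\in\mathcal B:F(X)=v,\ x_j=0\text{ for }j>N\}$$
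is nonempty. It lies in an orthant, so it has a vertex $X$.

Call $j$ *tight* if $\sum_ax_{taj}=\lambda_t>0$ for some $t$. At most $pr$ indices are tight. Call $j$ *dependent* if some nonzero $\delta_j\in\ker W$ vanishes wherever $x_j$ does.

At most $pr$ non-tight indices are dependent. Otherwise their vectors $\delta_j\in\mathbb R^{pr}$ satisfy a nontrivial relation $\sum\mu_j\delta_j=0$. Both perturbations $x_j\pm\varepsilon\mu_j\delta_j$ then stay in $Q$ for small $\varepsilon$, which is impossible at a vertex. So at most $2pr$ indices are dependent.

Let $\Delta$ be the least common multiple of the nonzero minors of $W$. If $j$ is not dependent, Cramer's rule applied to $Wx_j=v_j$ shows that $\Delta x_j$ is integral.

The vertex $X$ is the unique solution of its active constraints. Substitute the values of these $x_j$. At most $p+2(pr)^2$ unknowns remain. They are uniquely determined by equations whose right sides lie in $\Delta^{-1}\mathbb Z$ and whose coefficients are integers bounded in terms of the $g_t$. Cramer's rule bounds their denominators independently of $v$ and $N$. This proves Step 1.

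*Step 2. For every infinite sequence $X^1,X^2,\dots$ of integral elements of $\mathcal B$, there are $i<i'$ and $\sigma\in\mathrm{Sym}$ with $X^{i'}-\sigma X^i\in\mathcal B$.*

In each array, at most $h=2pr$ indices $j$ satisfy $\sum_ax_{taj}>\lambda_t/2$ for some $t$. Permute each array so that these indices lie in $[h]$. Pass to a subsequence along which:

* for $j\le h$, all $x_{taj}$ and all slacks $\lambda_t-\sum_ax_{taj}$ are nondecreasing;
* each $\lambda_t$ is either constant or at least doubles at every step.

Higman's lemma [Hig] says that in an infinite sequence of finite words over $\mathbb Z_{\ge0}^{pr}$, some word is letterwise at most a subword of a later one. Apply it to the words $(x_j)_{j>h}$ with trailing zeros removed. We obtain $i<i'$ and $\sigma$ fixing $[h]$ pointwise such that $Z=X^{i'}-\sigma X^i$ is entrywise nonnegative.

The array $Z$ satisfies the row equations, and it satisfies the column inequalities for $j\le h$. If $\lambda_t$ is constant, block $t$ of $Z$ is zero. Otherwise its column sums for $j>h$ are at most $\lambda_t^{i'}/2\le\lambda_t^{i'}-\lambda_t^i$. So $Z\in\mathcal B$.

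*Step 3.* Let $\mathcal M$ be the invariant monoid of integral $X\in\mathcal B$ with $F(X)\in DV$. By Step 1, $F(\mathcal M)=D(C\cap V)$. By induction on $\sum\lambda_t$, the monoid $\mathcal M$ is generated by its irreducible elements.

If $X,Y\in\mathcal M$ are irreducible and $Y-\sigma X\in\mathcal B$, then $Y-\sigma X\in\mathcal M$, so $Y=\sigma X$. By Step 2, the irreducible elements form finitely many orbits. ∎

## 5. Proof of Theorem 4

### Sufficiency

Under (α), statement (1) follows from Lemma 6 and Theorems 1 and 2. Statement (3) is Proposition 7.

Under (β), we have $\sum_{\sigma\in\mathrm{Sym}(n)}\sigma v=0$ for every $v\in V[n]$. Hence every invariant cone in $V$ is a subspace, and every invariant monoid in $V$ is a group. Its truncations form a submodule of the finitely generated FI-module $(E[n])_n$, or of $(\mathbb Z^{(I)}[n])_n$.

Submodules of finitely generated FI-modules over a Noetherian ring are finitely generated [CEFN, Theorem A]. So the truncations of every invariant cone or monoid in $V$ satisfy (L). Lemma 6 now gives (1) and (3).

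### Necessity

Assume that (α) and (β) both fail. We encode coloured graphs in $V$ and construct generators whose error terms cancel only around a long cycle.

**Encoding edges.** Choose $u\in V$ that is nonzero at a coordinate containing distinct numbers $i_0,j_0$. Put $B=\operatorname{supp}u\setminus\{i_0,j_0\}$. For distinct $i,j\notin B$, rename $i_0,j_0$ as $i,j$. This turns $u$ into a vector $u(i,j)\in V$, and the chosen coordinate into a coordinate functional $\kappa_{ij}$.

For a suitable sign $\eta$, the vectors $w(i,j)=u(i,j)+\eta\,u(j,i)$ satisfy
$$\kappa_{ij}(w(i,j))=\mu\ne0,\qquad w(j,i)=\eta\,w(i,j),$$
where $\mu$ does not depend on $i,j$. Also $\kappa_{ij}(w(i',j'))=0$ unless $\{i',j'\}=\{i,j\}$. So the $w(i,j)$ with $i<j$ are linearly independent.

**An anchor.** Let $\epsilon$ be the sum of the entries over an orbit of coordinates, chosen so that $\epsilon$ is nonzero on $V$. Take $q\ge|\operatorname{supp}u|+5$ so large that $B\subseteq[q]$ and $\epsilon$ is nonzero on $V[q]$. Consider the following finitely many subspaces of $E[q]$:

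* the kernel of $\epsilon$;
* for each $i\in[q]$, the vectors whose support omits $i$;
* the fixed space of each $\sigma\in\mathrm{Sym}(q)\setminus\{1\}$.

None of them contains $V[q]$. For the last two kinds, use a translate of $u$ whose support contains $i$, and in the last case omits $\sigma(i)\ne i$.

So some $z\in V[q]$ avoids all these subspaces. Indeed, if $z_l\in V[q]$ avoids the $l$-th one, then $\sum_l t^lz_l$ works for a large integer $t$. After a change of sign, $\epsilon(z)>0$. By construction, $\sigma z=z$ if and only if $\sigma$ fixes $[q]$ pointwise.

**The generators.** Use five ordered colours $a<b<c<h<t$, and assign them distinct numbers $\beta_a,\dots,\beta_t\in[q]\setminus B$. For a properly coloured graph $\Gamma$ with vertices in $\mathbb N\setminus[q]$, put
$$w(\Gamma)=\sum_{\text{vertices }x}w(\beta_{\operatorname{colour}(x)},x)+\sum_{\text{edges }xy}w(x,y),$$
where each edge is written with its smaller colour first.

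Let $H$ be the tree with vertices $a,b,c,h,h',h'',t,t',t''$, coloured by their letters, and edges
$$ab,\quad bc,\quad ah,\quad bh',\quad ch'',\quad ht,\quad h't',\quad h''t''.$$
For an injection $f$ of its vertices into $\mathbb N\setminus[q]$, the sum $w(fH)$ has 17 terms.

Fix an integer $P>\max(2,|\mu|)$ and a large multiple $L$ of $P$. For $k$ outside $[q]$ and $fH$, define
$$\begin{aligned}
g_1(f,k)&=Lz+P\,w(fH)+w(ft',k)-w(ft,k),\\
g_2(f)&=Lz+P\,w(fH)+w(fh',ft')-w(fh,ft).
\end{aligned}$$
For $\nu=1,2$, the vectors $g_\nu$ form one orbit under the pointwise stabilizer of $[q]$. Let $O_\nu\subseteq V$ be their Sym-orbit, and call the $g_\nu$ its *anchored* elements.

The inner product $z\cdot\sigma z$ takes finitely many values, and it is smaller than $z\cdot z$ unless $\sigma z=z$. The norm of $g_\nu-Lz$ does not depend on $L$. So for large $L$:

(∗) The form $\epsilon$ is a positive constant on $O_\nu$, and $x\mapsto z\cdot x$ attains its maximum on $O_\nu$ exactly at the anchored elements.

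**The test vector.** Let $m\ge3$ and $n=q+5m$. Name the numbers $q+1,\dots,n$ as $a_i,b_i,c_i,h_i,t_i$ for $i\in\mathbb Z/m$. Choose $\pi(i)\notin\{i,i+1\}$, taking $\pi(i)=-i$ whenever this is allowed. Let $f_i$ send the vertices of $H$, in the order listed, to
$$a_i,\ b_i,\ c_i,\ h_i,\ h_{i+1},\ h_{\pi(i)},\ t_i,\ t_{i+1},\ t_{\pi(i)}.$$

Let $\Gamma=\bigcup_if_iH$. A colour-preserving embedding $H\to\Gamma$ is determined by the image of $a$, so it is one of the $f_i$. By telescoping,
$$v:=mLz+P\sum_iw(f_iH)=\sum_ig_1(f_i,n+1)=\sum_ig_2(f_i).$$
In particular, $v\in\langle O_1\rangle[n]$.

**Claim.** In any expression of $v$ as a positive combination of elements of $O_\nu$, only anchored elements with $f\in\{f_i\}$ occur. For each $i$, those with $f=f_i$ have total weight 1.

*Proof.* By (∗), the total weight is $m$ and only anchored elements occur. Define a linear form $\phi$ on the span of the $w(i,j)$ as follows. It is 1 on each term of $w(\Gamma)$, and 0 on the vectors belonging to all other unordered pairs.

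If $f$ is not one of the $f_i$, then $\phi(w(fH))\le16$. Hence $\phi(g_\nu-Lz)\le16P+2<17P$.

If $f=f_i$, then $\phi(g_\nu-Lz)=17P$. For $\nu=1$ this uses that the only neighbour of $t_j$ in $\Gamma$ is $h_j$, and that $k\ne h_i,h_{i+1}$.

Since $\phi(v-mLz)=17Pm$, only the $f_i$ occur. Comparing coefficients of $w(\beta_a,a_i)$ gives the weights. ∎

**Statement (1) fails.** Suppose $v\in\operatorname{cone}(O_1[n])$. The Claim gives a relation
$$\sum_{i,k}\lambda_{ik}\big(w(t_{i+1},k)-w(t_i,k)\big)=0,\qquad\sum_{i,k}\lambda_{ik}=m.\tag{†}$$
Here $k$ ranges over the vertices of $\Gamma$ outside $f_iH$, because $k\in\operatorname{supp}g_1(f_i,k)\subseteq[n]$.

Let $\rho(s)\in\{1,\dots,m\}$ represent $s\in\mathbb Z/m$. Then $\rho(s+1)-\rho(s)=1$ unless $s=0$. Choose a linear form $\psi$ with
$$\psi(w(t_i,k))=\rho(i-j)\qquad\text{for }k\in\{a_j,b_j,c_j,h_j\},$$
and, for $i\ne j$,
$$\psi(w(t_i,t_j))=\begin{cases}\rho(i+j)&\text{if }\eta=1,\\ \rho(i-j)-m/2&\text{if }\eta=-1.\end{cases}$$
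These values respect $w(j,i)=\eta\,w(i,j)$, so $\psi$ exists.

Let $k\notin f_iH$ have subscript $j$. Then $j\ne i$. If $k=t_j$, then also $j\ne i+1$ and $j\ne-i$. Hence $\psi$ equals 1 on every difference in (†). This gives $m=0$, a contradiction.

So $\langle O_1\rangle[n]\ne\langle O_1[n]\rangle$ for infinitely many $n$, for cones and for monoids. By Lemma 6, the chain of truncations of $\langle O_1\rangle$ satisfies (G) but not (L). By Theorem 3(b), it is stabilization that fails.

**Statement (3) fails.** In the monoid case, $v/P$ lies in $M=\operatorname{cone}(O_2)\cap V$. Write it as a sum of nonzero elements of $M$. By the Claim, each summand has the form $y=\sum\lambda_ig_2(f_i)$ with $0\le\lambda_i\le1/P$.

The entry $\kappa_{\beta_a a_i}(y)=\mu P\lambda_i$ is an integer. So is
$$\kappa_{h_it_i}(y)=\mu(\lambda_{i-1}-\lambda_i)+\sum_{j:\,h_i\in f_jH}\mu P\lambda_j.$$
Thus $\mu(\lambda_{i-1}-\lambda_i)$ is an integer of absolute value at most $|\mu|/P<1$. All $\lambda_i$ are therefore equal, and the support of $y$ contains every $a_i$.

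Hence every generating set of $M$ contains an element of support size at least $m$. As $m$ is arbitrary, finitely many orbits cannot generate $M$. ∎

## 6. Proof of Theorem 5

**(a)** Let $g_1,\dots,g_p$ be the generators, let $n\ge m$, and let $v\in C[n]$. Write $v=\sum_\alpha\lambda_\alpha f_\alpha g_{t_\alpha}$ with $\lambda_\alpha>0$ and increasing maps $f_\alpha:[r]\to\mathbb N$. Put $k_\alpha=|f_\alpha^{-1}([n])|$. Call $(t_\alpha,k_\alpha)$ the *type* of $\alpha$, and call $f_\alpha|_{[k_\alpha]}$ its *inner part*.

For each type that occurs, choose one $\alpha$ of that type at random, with probability proportional to $\lambda_\alpha$. Give its inner part to every term of that type. All maps remain increasing, so the new sum $u$ lies in $C$.

The coordinates of order 0 and the columns beyond $n$ are unchanged. Hence $u\in C[n]$, and the expected value of $u$ is $v$.

The chosen inner parts use at most $p(1+\dots+r)=m$ numbers. So they factor through one increasing map $\iota:[m]\to[n]$. Composing them with $\iota^{-1}$ gives $u'\in C[m]$ with $u=\iota u'$. Thus $v$ is a convex combination of increasing images of elements of $C[m]$.

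**(b)** The generators are $2e_j$ for $j\ge2$, and $e_i+2e_j-2e_k$ for $i<j<k$. Call $j$ the *pivot*. In a nonempty positive combination of generators, the entry at the least pivot is positive. In a nonempty sum it is at least 2. In particular, $e_1\notin C$.

For $n\ge2$ and $i_1,\dots,i_s<n$ we have
$$e_{i_1}+\dots+e_{i_s}+2e_n=\sum_{l=1}^s(e_{i_l}+2e_{n+l-1}-2e_{n+l})+2e_{n+s}\in M.$$
So $se_1+2e_2\in M[2]$ for every $s$, and $e_1$ lies in the topological closure of $\operatorname{cone}(M[n])$. Finitely generated cones are closed. Hence neither $C[n]$ nor $M[n]$ is finitely generated.

The same identity gives $v_n=e_1+\dots+e_{n-1}+2e_n\in M[n]$. Write $v_n$ as a sum of nonzero elements of $M[n]$, and expand each summand into generators. The least pivot overall must be $n$. The least pivot of each summand is then at least $n$, and it is at most $n$ because the summand lies in $M[n]$.

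Each summand therefore has $n$-th entry at least 2, so there is only one summand. Thus $v_n$ is irreducible in $M[n]$. Its support has size $n$, so it is not generated by images of $M[m]$ for any $m<n$. ∎
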